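\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title{Invariants of odd degree Jordan algebras from the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of MacDonald's classification of the mod 2
cohomological invariants of $\mathbf{Aut}(J)$, where $J$ is a split
central simple Jordan algebra of odd degree $n\geq 3$ over any field of
characteristic not 2. One argument covers the orthogonal, unitary,
symplectic and exceptional types. It rests on the observation that the
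Stiefel-Whitney classes of an odd-dimensional quadratic form of
determinant 1 can be recovered from those of its exterior square.
\end{abstract}

\section{Introduction}

For odd $n=2m+1\geq 3$, Serre showed that the mod 2 cohomological
invariants of $\mathbf{SO}_n$ have as a basis the Stiefel-Whitney classes
$w_0,w_2,\dots,w_{2m}$ \cite[ch.\ VI]{GMS03}. In the same chapter he
found the invariants of the split group $F_4$. Both are automorphism
groups of Jordan algebras. Let $J^r_n$ be the Jordan algebra of hermitian
$n\times n$ matrices over the split composition algebra of dimension
$2^r$, where $0\leq r\leq 3$, and $n=3$ if $r=3$. MacDonald
\cite[Thm.\ 4.7]{Mac08} determined the invariants of
$\mathbf{Aut}(J^r_n)$ for all $r$, with the following outcome.

\begin{center}
\begin{tabular}{c|c|c|c}
$r$ & $\mathbf{Aut}(J^r_n)$ & Basis & Degrees\\ \hline
0 & $\mathbf{SO}_n$ & $v_0=1,v_1,\dots,v_m$ & $0,2,\dots,n-1$\\
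1 & $\mathbb{Z}/2\mathbb{Z}\ltimes\mathbf{PGL}_n$ & $1,v_0,\dots,v_m$ & $0,1,3,\dots,n$\\
2 & $\mathbf{PSp}_{2n}$ & $1,v_0,\dots,v_m$ & $0,2,4,\dots,n+1$\\
3 & $F_4$ & $1,v_0,v_1$ & $0,3,5$
\end{tabular}
\end{center}

On the reduced Jordan algebra $\HH(\phi,q)$ built from an $r$-fold
Pfister form $\phi$ and an $n$-dimensional form $q$ of determinant 1, the
invariant $v_i$ takes the value $e_r(\phi)w_{2i}(q)$. We will reprove
this result in full (Thms.\ \ref{exist} and \ref{main}).

The main difficulty is that the algebra does not determine $q$, so it is
not clear that $v_i$ is well defined. The proof in \cite{Mac08}, which is
the only one we know for all types, first recovers the similarity class
of $\phi\otimes q$. For $r\leq2$ it passes through algebras with
involution and hermitian forms, and for $r=3$ it uses the trace form. It
then improves similarity to isometry, using the theorem that a Pfister
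form with trivial symbol is hyperbolic.

We do not recover $\phi\otimes q$ at all. For every $r$ and $n$ the trace
form gives $\phi\otimes\wedge^2q$ up to isometry, and this is enough,
because
\[
w_d(\wedge^2q)=(n-2^{d-1})\,w_d(q)+
\bigl(\text{a polynomial in }w_1(q),\dots,w_{d-1}(q)\bigr)
\]
and $n-2^{d-1}$ is odd for $d\geq2$. This consequence of Newton's
identities replaces all the steps just described
\cite[3.1, 3.2, 4.2, 4.5]{Mac08}. There are two further simplifications.
One argument with idempotents shows that every algebra becomes reduced
over an extension of odd degree, in place of the case analysis in
\cite[3.3, 3.4]{Mac08}. And the upper bound is read off from the
invariants of square classes, so that the case of $\mathbf{SO}_n$ is
proved along with the others instead of being assumed.

The formula for $v_i$, the plan of working with reduced algebras, and the
statement of Lemma \ref{pfister} are MacDonald's. Our proof of that lemma
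is the induction behind the chain equivalence of Wadsworth and Shapiro
\cite{WS77}; see \cite{Gar20} for later work on multiples of Pfister
forms. The transfer argument of Prop.\ \ref{transfer} is Rost's (see
\cite[\S7]{Ga09}), and Prop.\ \ref{upper} follows Serre's method for
quadratic forms. In degree 3, where $\wedge^2q\cong q$, the use of the
trace form goes back to Serre and Rost. The identity above is familiar
from the theory of characteristic classes (see \cite{MN07} for related
computations); what appears to be new is its use here. No result of
\cite{Mac08}, \cite{WS77} or \cite{Ga09} is assumed.

The final section recalls the application to essential dimension.

\section{Preliminaries}

Fix a field $k_0$ of characteristic not 2, and $r$ and $n=2m+1$ as above.
The letter $k$ denotes any extension field of $k_0$, with separable
closure $k_s$. Put $G=\mathbf{Aut}(J^r_n)$. We regard $G$-torsors over
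$k$ as Jordan $k$-algebras that become isomorphic to $J^r_n$ over $k_s$,
and $J$ always denotes such an algebra. In particular $J$ is simple.

\subsection{Jordan algebras}

Let $\phi$ be an $r$-fold Pfister form over $k$, and $C$ the composition
algebra with norm $\phi$. For a non-degenerate $n$-dimensional quadratic
form $q$ with Gram matrix $\Gamma$, put
\[
\HH(\phi,q)=\{x\in M_n(C):\bar x^t\Gamma=\Gamma x\},\qquad
x\circ y=\tfrac12(xy+yx).
\]
The $G$-torsors isomorphic to some $\HH(\phi,q)$ are called
\textit{reduced}. Scaling $q$ does not change the algebra, so as $n$ is
odd we can always arrange that $\det q=1$.

In any $J$ write $U_xy=2x\circ(x\circ y)-x^2\circ y$, and recall the
fundamental formula $U_{U_xy}=U_xU_yU_x$. An idempotent $c\neq0$ is
\textit{absolutely primitive} if $U_cJ=kc$. We use three facts from the
classical structure theory.

\begin{itemize}
\item[(J1)] Each $x\in J$ is a root of its generic minimal polynomial
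$m_x=X^n-\tr(x)X^{n-1}+\cdots$. The linear form $\tr$ vanishes on
nilpotent elements, and on $\HH(\phi,q)$ it is the matrix trace. The
bilinear form $\tr(x\circ y)$ is associative and non-degenerate. On a
dense open subset of the affine space $J$ the polynomial $m_x$ is
separable. There $k[x]\cong k[X]/(m_x)$, and the $n$ primitive
idempotents of $k_s[x]$ are absolutely primitive in $J_{k_s}$
\cite[ch.\ V, VI]{Ja68}.

\item[(J2)] (Coordinatization.) If $1$ is a sum of orthogonal absolutely
primitive idempotents, then $J$ is reduced \cite[V.6]{Ja68}.

\item[(J3)] The algebra $\HH(\phi,q)$ determines $\phi$ up to isometry
(\cite[V.7]{Ja68}, \cite{AJ57}), and it is isomorphic to $J^r_n$ if
$\phi$ is hyperbolic. (For the latter, write $\Gamma=\bar u^tu$ and
conjugate by $u$ if $C$ is associative; for octonions see
\cite[5.8.2]{SV00}.)
\end{itemize}

If $q=\langle a_1,\dots,a_n\rangle$, the elements of $\HH(\phi,q)$ are
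the matrices with $x_{ii}\in k$ and $x_{ji}=a_ia_j^{-1}\bar x_{ij}$, so
$\tr(x^2)=\sum_ix_{ii}^2+2\sum_{i<j}a_ia_j^{-1}\phi(x_{ij})$. Hence the
\textit{trace form} $x\mapsto\tr(x^2)$ is isometric to
\begin{equation}\label{trace}
n\langle1\rangle\perp\langle2\rangle\otimes\phi\otimes\wedge^2q,
\qquad\text{where }\wedge^2q=\langle a_ia_j\rangle_{i<j}.
\end{equation}

\subsection{Invariants of quadratic forms}

Let $H^*(k)$ be the Galois cohomology ring with coefficients in
$\mathbb{Z}/2\mathbb{Z}$, and $(a)\in H^1(k)$ the class of $a\in k^*$. An
\textit{invariant} of a functor on the extension fields of $k_0$ is a
natural transformation to $H^*$. The invariants of $G$-torsors form an
$H^*(k_0)$-module $\Inv(G)$. We need two general facts.

\begin{itemize}
\item[(H1)] The invariants of $N$-tuples $(a_1,\dots,a_N)$ of square
classes form a free $H^*(k_0)$-module on the monomials
$\prod_{i\in I}(a_i)$, for $I\subseteq\{1,\dots,N\}$ \cite[16.4]{GMS03}.

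\item[(H2)] For a finite extension $L/k$ we have
$\cores_{L/k}\res_{L/k}=[L:k]$, so $\res_{L/k}$ is injective when the
degree is odd. If $L/k$ is separable, $F/k$ is any field extension, and
$L\otimes_kF$ is the product of the fields $F_j$, then
$\res_{F/k}\cores_{L/k}=\sum_j\cores_{F_j/F}\res_{F_j/L}$
\cite[\S1]{Ro96}.
\end{itemize}

The Stiefel-Whitney class $w_d(q)$ of $q=\langle a_1,\dots,a_N\rangle$ is
the $d$th elementary symmetric function of the classes $(a_i)$, and
$w(q)=\sum_dw_d(q)=\prod_i(1+(a_i))$. The symbol of the Pfister form
$\phi=\pf{b_1,\dots,b_r}=\bigotimes_s\langle1,-b_s\rangle$ is
$e_r(\phi)=(b_1)\cdots(b_r)$, with $e_0=1$. Both depend only on the
isometry class of the form \cite[\S17, \S18]{GMS03}. From
$(a)^2=(-1)\cdot(a)$ we get
\begin{equation}\label{w1}
w_1w_j=w_{j+1}\ \text{ for $j$ even},\qquad
w_1w_j=(-1)\cdot w_j\ \text{ for $j$ odd}.
\end{equation}
If $\lambda\neq0$ is a value of $\phi$, then $\lambda\phi\cong\phi$ by
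Pfister's theorem \cite[X.1]{Lam05}. So
$\phi\otimes\pf{\lambda}\cong\phi\otimes\pf{1}$, and therefore
$e_r(\phi)\cdot(\lambda)=0$.

\section{An upper bound from reduced algebras}

Here we show that only reduced algebras matter, and we find the possible
shape of an invariant on them (Prop.\ \ref{upper}).

\begin{lem}\label{odd}
Every $J$ is reduced over some separable extension of odd degree.
\end{lem}

\begin{proof}
Choose $x\in J$ with $m_x$ separable, after first making a large
extension of odd degree if $k$ is finite. As $n$ is odd, $m_x$ has an
irreducible factor of odd degree. Adjoining a root of it, we may assume
that $k$ is a direct factor of $k[x]$. By (J1), $J$ now contains an
absolutely primitive idempotent. We show that this forces $J$ to be
reduced, by the standard socle argument.

Let $Z=\{z\in J:U_zJ\subseteq kz\}$. By the fundamental formula $Z$ is
stable under every $U_y$. Since $2y\circ z=U_{y+1}z-U_yz-z$, the span of
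$Z$ is an ideal. It contains our idempotent, so it is all of $J$.

Take a maximal family of orthogonal absolutely primitive idempotents
$c_i$, and suppose that the idempotent $f=1-\sum c_i$ is non-zero. Then
the linear form $y\mapsto\tr(U_fy)=\tr(f\circ y)$ is non-zero, so it is
non-zero at some $y\in Z$. Put $z=U_fy\in Z$. We have $z^2=U_z1=\mu z$
with $\mu\in k$, and $\mu\neq0$ because $\tr(z)\neq0$. So $z/\mu$ is an
absolutely primitive idempotent. It lies in the Peirce space $U_fJ$, so
it is orthogonal to every $c_i$, contrary to maximality. Thus
$\sum c_i=1$, and (J2) applies.
\end{proof}

\begin{prop}\label{transfer}
Every invariant $\alpha$ of reduced $G$-torsors extends uniquely to an
invariant of all $G$-torsors.
\end{prop}

\begin{proof}
Given $J$ over $k$, choose $L/k$ as in Lemma \ref{odd} and put
$\tilde\alpha(J)=\cores_{L/k}\alpha(J_L)$. For any $F/k$ with $J_F$
reduced, (H2) gives
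\[
\res_{F/k}\tilde\alpha(J)=\sum_j\cores_{F_j/F}\alpha(J_{F_j})
=\sum_j[F_j:F]\,\alpha(J_F)=\alpha(J_F),
\]
since $\sum_j[F_j:F]=[L:k]$ is odd. As $\res_{L/k}$ is injective,
$\tilde\alpha(J)$ is the only class that restricts to $\alpha(J_F)$ for
all such $F$. This description does not involve $L$, and it is preserved
by extension of $k$. So $\tilde\alpha$ is an invariant extending
$\alpha$, and there is no other.
\end{proof}

\begin{prop}\label{upper}
For each $\alpha\in\Inv(G)$ there are $c,c_0,\dots,c_m\in H^*(k_0)$ such
that, whenever $\det q=1$,
\[
\alpha(\HH(\phi,q))=c+\sum_{i=0}^mc_i\,e_r(\phi)w_{2i}(q).
\]
\end{prop}

\begin{proof}
Subtracting a constant $c$, we may assume that $\alpha(J^r_n)=0$. Put
$\phi=\pf{b_1,\dots,b_r}$ and $q=\langle a_1,\dots,a_n\rangle$, for the
moment with no condition on $\det q$. Then $\alpha(\HH(\phi,q))$ is an
invariant of $r+n$ square classes, and we expand it in monomials by (H1).
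It vanishes on setting any $b_s=1$, by (J3), so each monomial that occurs
contains all the $(b_s)$. It is also symmetric in the $a_i$. Hence it is
an $H^*(k_0)$-linear combination of the $e_r(\phi)w_j(q)$ with
$0\leq j\leq n$. If $\det q=1$ then $w_1(q)=0$, and the terms with $j$
odd vanish by \eqref{w1}.
\end{proof}

\section{Construction of the invariants from the trace form}

It remains to show that every expression in Prop.\ \ref{upper} comes from
an invariant.

\begin{thm}\label{exist}
For $0\leq i\leq m$ there is a unique $v_i\in\Inv(G)$ such that
$v_i(\HH(\phi,q))=e_r(\phi)w_{2i}(q)$ whenever $\det q=1$. It has degree
$r+2i$.
\end{thm}

We will compute in the commutative graded ring
\[
R_\phi=H^*(k)/\{\xi\in H^*(k):e_r(\phi)\,\xi=0\}.
\]
Two lemmas are needed, and neither involves Jordan algebras.

\begin{lem}\label{pfister}
Let $\psi,\psi'$ be non-degenerate quadratic forms with
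$\phi\otimes\psi\cong\phi\otimes\psi'$. Then $w(\psi)=w(\psi')$ in
$R_\phi$.
\end{lem}

\begin{proof}
Use induction on $N=\dim\psi$, the case $N=0$ being trivial. Write
$\psi=\langle a_1,\dots,a_N\rangle$ and
$\psi'=\langle b\rangle\perp\psi'_1$. Since $\phi\otimes\psi$ represents
$b$, we have $b=\sum a_i\lambda_i$ for some values $\lambda_i$ of $\phi$.
Replace $a_i$ by $a_i\lambda_i$ whenever $\lambda_i\neq0$. This changes
neither the isometry class of $\phi\otimes\psi$ nor the image of
$w(\psi)$ in $R_\phi$, because $\lambda_i\phi\cong\phi$ and
$e_r(\phi)\cdot(\lambda_i)=0$. Now $\psi$ represents $b$, so
$\psi\cong\langle b\rangle\perp\psi_1$. Witt cancellation gives
$\phi\otimes\psi_1\cong\phi\otimes\psi_1'$, so $w(\psi_1)=w(\psi_1')$ in
$R_\phi$. Multiply by $1+(b)$.
\end{proof}

\begin{lem}\label{newton}
For $2\leq d\leq n$ there is a polynomial $P_d$ with integer coefficients
such that every non-degenerate $n$-dimensional form $q$ satisfies
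\[
w_d(\wedge^2q)=w_d(q)+P_d(w_1(q),\dots,w_{d-1}(q)).
\]
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_n)$ be indeterminates, and $y=(x_i+x_j)_{i<j}$. Write
$\sigma_s$ for the elementary symmetric functions and $p_s$ for the power
sums, with $p_0(x)=n$. In the ring
$S=\mathbb{Z}[\sigma_1(x),\dots,\sigma_n(x)]$ of symmetric polynomials,
work modulo the ideal $I$ generated by
$\sigma_1(x),\dots,\sigma_{d-1}(x)$. It contains all homogeneous elements
of degrees $1,\dots,d-1$, so
\[
2p_d(y)=\sum_{s=0}^d\binom ds p_s(x)p_{d-s}(x)-2^dp_d(x)
\equiv(2n-2^d)\,p_d(x).
\]
Newton's identities give $p_d\equiv(-1)^{d-1}d\,\sigma_d$ for both $x$
and $y$. Since $S/I$ is torsion-free, we may cancel $2d$ to get
$\sigma_d(y)\equiv(n-2^{d-1})\sigma_d(x)$. By homogeneity this means that
\[
\sigma_d(y)=(n-2^{d-1})\,\sigma_d(x)+P_d(\sigma_1(x),\dots,\sigma_{d-1}(x))
\]
for some integer polynomial $P_d$. For
$q=\langle a_1,\dots,a_n\rangle$ substitute $x_i=(a_i)$. Then
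$x_i+x_j=(a_ia_j)$, and $n-2^{d-1}$ is odd.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{exist}]
Suppose that $\HH(\phi,q)\cong\HH(\phi',q')$ with $\det q=\det q'=1$. By
(J3) we may take $\phi'=\phi$. The trace forms are isometric, so
\eqref{trace} and Witt cancellation give
$\phi\otimes\wedge^2q\cong\phi\otimes\wedge^2q'$. By Lemma \ref{pfister},
$w_d(\wedge^2q)=w_d(\wedge^2q')$ in $R_\phi$ for all $d$. Starting from
$w_1(q)=w_1(q')=0$, Lemma \ref{newton} shows by induction on $d$ that
$w_d(q)=w_d(q')$ in $R_\phi$.

So $e_r(\phi)w_{2i}(q)$ depends only on the isomorphism class of
$\HH(\phi,q)$. It commutes with field extensions, so it is an invariant
of reduced torsors. Prop.\ \ref{transfer} extends it uniquely to all
torsors, and the corestriction used there preserves degrees.
\end{proof}

The main theorem follows.

\begin{thm}[MacDonald]\label{main}
For odd $n=2m+1\geq3$, the $H^*(k_0)$-module
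$\Inv(\mathbf{Aut}(J^r_n))$ is free. A basis is $1,v_0,v_1,\dots,v_m$ if
$r>0$, and $v_0=1,v_1,\dots,v_m$ if $r=0$.
\end{thm}

\begin{proof}
By Prop.\ \ref{upper} any invariant agrees with some $c+\sum c_iv_i$ on
reduced torsors, and hence on all torsors by Prop.\ \ref{transfer}. If
$r=0$ then $v_0=1$, and we omit $c$.

To see that the coefficients are unique, take $\phi=\pf{b_1,\dots,b_r}$,
$q_0=\langle a_1,\dots,a_{2m}\rangle$ and
$q=q_0\perp\langle a_1\cdots a_{2m}\rangle$. Then $\det q=1$ and
$w(q)=(1+w_1(q_0))w(q_0)$, so for $i\geq1$ equation \eqref{w1} gives
\[
w_{2i}(q)=w_{2i}(q_0)+(-1)\cdot w_{2i-1}(q_0).
\]
Expand $(c+\sum c_iv_i)(\HH(\phi,q))$ by (H1), as an invariant of $r+2m$
square classes. The coefficient of $(b_1)\cdots(b_r)(a_1)\cdots(a_{2i})$
is $c_i$, and for $r>0$ the constant term is $c$.
\end{proof}

\section{Essential dimension}

Recall that $\textup{ed}(G;2)$ is the least $d$ such that every
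$G$-torsor, after some extension of odd degree, is defined over a field
of transcendence degree at most $d$ over $k_0$. Its value follows from
the results above in the same way as in \cite[Prop.\ 5.1]{Mac08}.

\begin{cor}
For odd $n\geq3$, $\textup{ed}(\mathbf{Aut}(J^r_n);2)=r+n-1$.
\end{cor}

\begin{proof}
The algebra $\HH(\phi,q)$ with $\det q=1$ involves $r+n-1$ parameters, so
Lemma \ref{odd} gives the upper bound. For the lower bound we may assume
that $k_0$ is algebraically closed. By Thm.\ \ref{main} some $J$ has
$v_m(J)\neq0$, and this persists over extensions of odd degree. But $v_m$
takes values in $H^{r+n-1}$, which vanishes for fields of transcendence
degree less than $r+n-1$ over $k_0$.
\end{proof}

\end{document}
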